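# Schleischitz's theorem on successive powers from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schleischitz proved that if $\lambda_k(\zeta)>1$, then $\lambda_k(\zeta)=(\lambda_1(\zeta)-k+1)/k$ and $\widehat\lambda_j(\zeta)=1/j$ for $1\le j\le k$. Earlier proofs treat the two assertions by separate arguments. We obtain both at once from one elementary inequality, without continued fractions, digit expansions or determinants.

## 1. The theorem and its earlier proofs

Let $\zeta$ be a real number and $j\ge1$ an integer. The exponent $\lambda_j(\zeta)$ is the supremum of the real numbers $\eta$ for which
$$
|x|\le X,\qquad 0<\max_{1\le i\le j}|x\zeta^i-x_i|\le X^{-\eta}\tag{1}
$$
has a solution in integers $x,x_1,\dots,x_j$ for arbitrarily large $X$. The uniform exponent $\widehat\lambda_j(\zeta)$ is defined by requiring a solution for all large $X$.

**Theorem** (Schleischitz [7, Theorem 1.6]). *Let $k\ge1$ be an integer and $\zeta$ a real number with $1<\lambda_k(\zeta)\le\infty$. Then*
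$$
1+\lambda_1(\zeta)=k\bigl(1+\lambda_k(\zeta)\bigr)\tag{A}
$$
*and*
$$
\widehat\lambda_j(\zeta)=1/j\qquad(1\le j\le k).\tag{B}
$$

The inequality $\le$ in (A) is due to Bugeaud [3], and the inequality $\ge$ in (B) is Dirichlet's theorem. Both are easy and are reproved below. The substance of the theorem lies in the two opposite inequalities.

**Earlier proofs of (A).** Schleischitz uses a lemma on continued fractions and a divisibility lemma proved by digit expansions [7, Lemmas 2.1 and 2.3]. The simplest earlier proof I know is that of Badziahin and Bugeaud [1, Section 5]; see [2] for its $p$-adic version. For a solution of (1) with $\eta>1$, they bound the differences $x_{i+1}-\zeta x_i$ and then the Hankel determinants $x_{i-1}x_{i+1}-x_i^2$, in the manner of Davenport and Schmidt [5]. The determinants vanish, so the $x_i$ form a geometric progression, whose ratio is a very good approximation to $\zeta$.

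**Earlier proofs of (B).** These determinants are forced to vanish only when the error is below about $1/X$. Assertion (B) concerns errors as large as $X^{-1/j}$, so it needs a second argument. It is deduced from the separate theorem
$$
\widehat\lambda_j(\zeta)\le\max\{1/j,\ 1/\lambda_1(\zeta)\}.\tag{2}
$$
This was proved by digit expansions in [7, Theorem 1.12] and [4, Theorem 4.9]. Another proof is given in [1, Section 5]. Poëls and Roy [6, Section 11] use (A) and (2) to bound uniform exponents.

**What is new.** The contribution of this note is a proof in which the hard half of (A) needs no argument of its own. A good denominator $x$ determines a fraction $p/q$ close to $\zeta$. We give one lower bound for the error at all denominators $y\le x$ that are not multiples of $q^j$. Testing it at $y=x$ gives the hard half of (A), and testing it at $y<q^j$ gives the hard half of (B). Thus the determinant step disappears, and so does the separate proof of (2).

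The idea of comparing the powers of $\zeta$ with those of $p/q$, and the resulting gap $1/q$, are Schleischitz's. He finds the gap by expanding $y$ in base $q$. We find it by taking the first non-integer term of a geometric progression.

## 2. Notation

If $\zeta=a/b$ is rational, a nonzero maximum in (1) is at least $|b|^{-j}$, so the hypothesis of the theorem fails. From now on $\zeta$ is irrational, and we omit it from the notation for the exponents.

Let $\|\cdot\|$ denote the distance to the nearest integer. The letters $x,y,q$ denote positive integers. Put
$$
E_j(y)=\max_{1\le i\le j}\|y\zeta^i\|>0,\qquad \psi_j(X)=\min_{y\le X}E_j(y).
$$
For $\eta>0$ and $X>1$, the system (1) is solvable exactly when $\psi_j(X)\le X^{-\eta}$. This holds for arbitrarily large $X$ exactly when $E_j(x)\le x^{-\eta}$ for infinitely many $x$. In particular, $1+\lambda_1$ is the supremum of the $m$ for which $|\zeta-p/q|\le q^{-m}$ has solutions with arbitrarily large $q$.

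We recall Dirichlet's argument. Let $N=\lfloor X^{1/j}\rfloor$ and cut $[0,1)^j$ into $N^j$ cubes of side $1/N$. Two of the points $(n\zeta,\dots,n\zeta^j)\bmod 1$, with $0\le n\le N^j$, lie in the same cube. Subtracting them gives
$$
\psi_j(X)\le 1/\lfloor X^{1/j}\rfloor,\qquad\text{and hence}\qquad \widehat\lambda_j\ge1/j.\tag{3}
$$

## 3. The proof

Put $C=k(1+|\zeta|)^{k-1}\ge1$. If $r$ is real and $\delta=|\zeta-r|\le1$, the mean value theorem gives
$$
|y\zeta^i-yr^i|\le Cy\delta\qquad(1\le i\le k).\tag{4}
$$

**Lemma.** *Let $r=p/q$ be in lowest terms, with $\delta=|\zeta-r|\le 1$. If $1\le j\le k$ and $q^j\nmid y$, then*
$$
E_j(y)\ge \frac1q-Cy\delta .
$$

*Proof.* The sequence $y,\ yr,\ \dots,\ yr^j$ begins with an integer and ends with a non-integer. Its first non-integer term is an integer times $p/q$, so it lies at distance at least $1/q$ from $\mathbb Z$. Now apply (4). ∎

*Proof of the theorem.* Fix $\lambda$ with $1<\lambda<\lambda_k$. There are arbitrarily large $x$ with
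$$
E_k(x)\le x^{-\lambda}<\frac1{2Cx}.
$$
For such an $x$, let $a$ be the integer nearest to $x\zeta$. Write $a/x=p/q$ in lowest terms and put $\delta=|\zeta-p/q|$. Then $q\le x$ and $x\delta\le E_k(x)$. As $x\to\infty$ we have $\delta\to0$, and therefore $q\to\infty$, because $\zeta$ is irrational.

For $y\le x$ we have $Cy\delta\le CE_k(x)<1/(2q)$. So for $1\le j\le k$ the lemma gives
$$
E_j(y)>\frac1{2q}\qquad\text{whenever } y\le x\text{ and } q^j\nmid y.\tag{5}
$$

*Take $y=x$ and $j=k$.* Since $E_k(x)<1/(2q)$, we must have $q^k\mid x$. Hence
$$
\delta\le x^{-1-\lambda}\le q^{-k(1+\lambda)}.
$$
Thus $1+\lambda_1\ge k(1+\lambda)$. Letting $\lambda\to\lambda_k$ gives $\ge$ in (A).

*Take any $y<q^j$.* Since $q^j\le q^k\le x$, the bound (5) applies, and so $\psi_j(q^j-1)>1/(2q)$. For every $\eta>1/j$, this exceeds $(q^j-1)^{-\eta}$ once $q$ is large. Thus $\widehat\lambda_j\le1/j$, which together with (3) proves (B).

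It remains to prove the easy half of (A). Let $k<m<1+\lambda_1$, and take $r=p/q$ with $|\zeta-r|\le q^{-m}$ and $q$ arbitrarily large. For $y=q^k$, the numbers $yr,\dots,yr^k$ are integers, so (4) gives $E_k(y)\le Cy^{1-m/k}$. Hence $k(1+\lambda_k)\ge m$. Letting $m\to1+\lambda_1$ gives $\le$ in (A). ∎

The argument covers $k=1$ and infinite exponents without change.

## 4. The auxiliary results are not lost

This section is not needed for the theorem. It shows that the lemma also yields the main intermediate results of the earlier proofs.

**Very good approximations lie on the curve.** To obtain $q^k\mid x$, we used only that $E_k(x)<1/(2Cx)$. This is the divisibility statement of [7, Lemma 2.3], with the same constant. By (4), the integers $x(p/q)^i$ are then the nearest integers to $x\zeta^i$ for $1\le i\le k$. So the approximating rational point is $(p/q,\dots,(p/q)^k)$, which is the conclusion of the determinant argument in [1].

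**The general uniform bound.** The lemma gives (2) in the following form.

**Proposition.** *Let $\zeta$ be irrational and $k\ge1$. If $0<v\le k$ and $v<\lambda_1$, then*
$$
\limsup_{X\to\infty}X^{1/v}\psi_k(X)\ge1 .
$$

*Proof.* Choose $w$ with $v<w<\lambda_1$. There are fractions $p/q$ tending to $\zeta$ with $|\zeta-p/q|\le q^{-1-w}$. Reduction to lowest terms preserves this inequality, and the reduced denominators tend to infinity. For $y<q^v\le q^k$, the lemma gives
$$
E_k(y)\ge\frac{1-Cq^{v-w}}{q}=\frac{1-o(1)}q .
$$
Now take $X=q^v-1$, for which $X^{1/v}/q\to1$. ∎

The proposition implies $\widehat\lambda_k\le1/v$, and letting $v\to\min\{k,\lambda_1\}$ gives (2). If $\lambda_1>k$, we may take $v=k$, and then (3) shows that the upper limit equals $1$.

Under the hypothesis of the theorem, (A) gives $\lambda_1>2k-1$. Applying the last observation with $j$ in place of $k$, we get a sharper form of (B).

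**Corollary.** *If $\lambda_k(\zeta)>1$, then*
$$
\limsup_{X\to\infty}X^{1/j}\psi_j(X)=1\qquad(1\le j\le 2k-1).
$$

So in these dimensions neither the exponent nor the constant in Dirichlet's theorem can be improved for $(\zeta,\dots,\zeta^j)$. The statement about the exponent already follows from [7]; the sharp constant is not stated there.
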